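\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\fp}{{\mathfrak{p}}}
\newcommand{\pos}[2][k]{#1[\![{#2}]\!]}
\newcommand{\xra}{\xrightarrow}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\rank}{rank}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
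\newtheorem{remark}[equation]{Remark}

\title[Lifting group actions to Koszul homology]{Lifting group actions to the Koszul homology\\ of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each automorphism of a commutative noetherian local ring lifts to its Koszul complex, usually in many ways. It is proved that in general no choice of lifts yields an action of the automorphism group on Koszul homology, so that no choice of lifts makes Koszul homology a functor. Over every field this failure occurs in codepth three, and for Gorenstein rings in codepth four; both values are the least possible. The obstruction to lifting a group action is computed from the symmetric square of the maximal ideal. Every extension of a finite group by a finite dimensional representation is shown to be such an obstruction, and the groups all of whose actions lift are determined.
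\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}
Let $(R,\fm,k)$ be a commutative noetherian local ring and $K$ the Koszul complex on a minimal generating set for $\fm$. The algebra $H(K)$ is one of the basic invariants of $R$, but it is defined only up to a non-canonical isomorphism; see, for instance, the survey \cite{diethorn}. An automorphism of $R$ has many lifts to the dg algebra $K$, and they may induce different maps in homology. The question addressed here is whether the lifts can be chosen coherently, so that a group acting on $R$ also acts on $H(K)$.

The need for such an action came up in the work of R\"uping and Stephan~\cite{rs} on the realizability, by free group actions on spaces, of the complexes of Iyengar and Walker~\cite{iw}. It led Iyengar, R\"uping, and Stephan~\cite{irs} to study the group $A(R)$ of automorphisms of $H(K)$ induced by lifts of the identity of $R$. When $A(R)$ is trivial no choices are involved, and $\aut(R)$ acts on $H(K)$. They prove that this is so for complete intersections, Golod rings, rings of codepth at most $2$, and Gorenstein rings of codepth at most $3$; the codepth of $R$ is $\edim R-\depth R$. They also exhibit rings where $A(R)$ is nontrivial. Those examples show that the choice of lifts matters, but they do not decide whether a good choice exists. Our first result is that it need not, as soon as the bounds on the codepth are exceeded.

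\begin{theorem}
\label{thm:noaction}
For each field $k$ there is a local $k$-algebra $R$ with commuting automorphisms $\alpha,\beta$ such that for every lift $\varphi$ of $\alpha$ and every lift $\psi$ of $\beta$ one has
\[
H_2(\varphi)H_2(\psi)\ne H_2(\psi)H_2(\varphi)\,.
\]
The ring $R$ can be chosen to have any one of the following properties.
\begin{enumerate}
\item\label{item:cm} $R$ is Cohen--Macaulay of codepth $3$.
\item\label{item:gor} $R$ is Gorenstein of codepth $4$.
\item\label{item:artin} $R$ is artinian.
\end{enumerate}
When $k$ has positive characteristic, the rings in \eqref{item:cm} and \eqref{item:gor} can be chosen artinian.
\end{theorem}

In particular, it is impossible to select a lift for each local homomorphism so that Koszul homology becomes a functor, even on artinian algebras over a fixed field. The proof is in Section~\ref{sec:codepth}, and explicit rings are given in Example~\ref{ex:explicit}.

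Theorem~\ref{thm:noaction} is an instance of a general phenomenon. An action of a group $G$ on $R$ determines a class $\omega_G(R)$ in $H^2(G,A(R))$ that vanishes precisely when the action lifts to Koszul homology; see Definition~\ref{de:obstruction}. For a finite dimensional $kG$-module $N$, we say that a class in $H^2(G,N)$ is \emph{of finite type} if it maps to zero in $H^2(G,E)$ for some finite dimensional $kG$-module $E\supseteq N$. The next result identifies the obstruction, and shows that all classes of finite type occur. Here, and in the rest of the paper, local $k$-algebras have residue field $k$ and groups act $k$-linearly.

\begin{theorem}
\label{thm:main}
Let $k$ be a field and $G$ a group. The following statements hold.
\begin{enumerate}
\item\label{item:formula}
When $G$ acts on a local $k$-algebra $R$, the natural exact sequence
\[
0\longrightarrow H_1(K)\longrightarrow \Sym^2_R(\fm)\longrightarrow \fm\longrightarrow \fm/\fm^2\longrightarrow 0
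\]
defines a class of finite type in $H^2(G,\Hom_k(\fm/\fm^2,H_1(K)))$ whose image in $H^2(G,A(R))$ is $\omega_G(R)$.
\item\label{item:realize}
For each finite dimensional $kG$-module $N$ and each class $\omega\in H^2(G,N)$ of finite type, there is a Cohen--Macaulay local $k$-algebra $R$ with an action of $G$, and an isomorphism of $G$-modules $A(R)\cong N$ carrying $\omega_G(R)$ to $\omega$.
\end{enumerate}
\end{theorem}

Part \eqref{item:formula} is contained in Theorem~\ref{thm:formula} and Corollary~\ref{cor:finitetype}, and part \eqref{item:realize} is Theorem~\ref{thm:realize}. Together they characterize the groups whose actions always lift; see Corollary~\ref{cor:groups}. A finite group has this property if and only if its order is invertible in $k$.

These results settle the lifting problem in the form stated above. They give no new information on the rank conjectures for free actions that motivated \cite{iw} and \cite{rs}.

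\section{A framework}
\label{sec:framework}
Throughout $k$ is a field. A \emph{local $k$-algebra} is a commutative noetherian local $k$-algebra $(R,\fm)$ such that $k\to R/\fm$ is bijective. We write $K^R$ for the Koszul complex on a minimal generating set $x_1,\dots,x_n$ of $\fm$, and $e_1,\dots,e_n$ for the basis of $K_1^R$ with $\partial e_j=x_j$. Its cycles, boundaries, and homology are denoted $Z$, $B$, and $H(R)$, respectively. One has $Z_1\subseteq \fm K^R_1$ and $\fm Z\subseteq B$. Our references for Koszul complexes and for group cohomology are \cite{bh} and \cite{brown}.

A \emph{lift} of a local homomorphism $\alpha\colon R\to S$ is a morphism of dg $k$-algebras $K^R\to K^S$ that equals $\alpha$ in degree zero. Giving a lift amounts to choosing, for each $j$, an element of $K_1^S$ with boundary $\alpha(x_j)$. Lifts of automorphisms are automorphisms.

\begin{remark}
\label{rem:irs}
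We use the following results of Iyengar, R\"uping, and Stephan.
\begin{enumerate}
\item\label{irs:boundary}
Two lifts of $\alpha$ that agree on $K_1^R$ modulo boundaries induce the same map in homology; see \cite[Proposition~6.1]{irs}.
\item\label{irs:hom}
Sending a family of cycles $z_1,\dots,z_n\in Z_1$ to the map induced by the lift $e_j\mapsto e_j+z_j$ of $\id_R$ defines a surjective homomorphism of groups
\[
\Hom_k(\fm/\fm^2,H_1(R))\longrightarrow A(R)\,;
\]
see \cite[Theorem~6.3]{irs}. In particular $A(R)$ is abelian.
\item\label{irs:trivial}
The group $A(R)$ is trivial when $H_1(R)\cdot H_{\geq 1}(R)=0$, when $R$ has codepth at most $2$, and when $R$ is Gorenstein of codepth $3$; see \cite[Theorem~1.1]{irs}.
\end{enumerate}
\end{remark}

\begin{remark}
\label{rem:contraction}
Let $\iota_j$ be the $R$-linear derivation of $K^R$, of degree $-1$, with $\iota_j(e_j)=1$ and $\iota_j(e_i)=0$ for $i\ne j$. It anticommutes with $\partial$, so it acts on $H(R)$. For $z\in Z_1$, the lift of $\id_R$ that sends $e_j$ to $e_j+z$ and fixes the other basis elements is $\id+z\iota_j$; this is the computation in the proof of \cite[Lemma~4.1]{irs}. By Remark~\ref{rem:irs}\eqref{irs:hom}, the maps $\id+[z]\iota_j$ generate $A(R)$.

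We note also that $Z_i\subseteq \fm K^R_i$ for all $i\geq 1$. Otherwise, applying $i-1$ suitable maps $\iota_j$ would produce a cycle of degree one outside $\fm K_1^R$.
\end{remark}

\begin{definition}
\label{de:obstruction}
Let $G$ be a group acting on a local $k$-algebra $R$. Set
\[
L_G(R)\coloneqq\{(g,H(\varphi))\mid \text{$g\in G$ and $\varphi$ is a lift of $g$}\}\,.
\]
This is a subgroup of $G\times\aut(H(R))$, and it fits in an extension
\[
1\longrightarrow A(R)\longrightarrow L_G(R)\longrightarrow G\longrightarrow 1\,.
\]
We write $\omega_G(R)\in H^2(G,A(R))$ for the class of this extension. The action of $G$ \emph{lifts to Koszul homology} if there is an action of $G$ on $H(R)$ in which each $g$ acts as $H(\varphi)$ for some lift $\varphi$ of $g$. This means that the extension splits, that is to say, that $\omega_G(R)=0$.
\end{definition}

All the extensions we encounter come from the following standard construction.

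\begin{remark}
\label{rem:gamma}
Let $0\to N\to E\to Y\to 0$ be an exact sequence of $kG$-modules and $y\colon G\to Y$ a cocycle, so that $y_{gh}=y_g+gy_h$. Consider the subgroup
\[
\Gamma(E,y)\coloneqq\{(a,g)\in E\rtimes G\mid \text{$a$ maps to $y_g$}\}\,.
\]
It is an extension of $G$ by $N$. If $a_g\in E$ is a preimage of $y_g$, then the section $g\mapsto (a_g,g)$ has factor set $a_g+ga_h-a_{gh}$. Hence the class of $\Gamma(E,y)$ is the image of $[y]$ under the connecting map $H^1(G,Y)\to H^2(G,N)$.

By the long exact sequence in cohomology, the classes of finite type are exactly the classes of the extensions $\Gamma(E,y)$ with $E$ finite dimensional. When $G$ is finite and $N$ is finite dimensional, every class in $H^2(G,N)$ is of finite type, for one can take $E$ to be the coinduced module $\Hom_k(kG,N)$.
\end{remark}

\section{The obstruction class}
\label{sec:obstruction}
In this section we fix an action of a group $G$ on a local $k$-algebra $(R,\fm)$, and set $K\coloneqq K^R$ and $V\coloneqq\fm/\fm^2$. The aim is to describe $\omega_G(R)$ in terms of modules on which $G$ acts without any choices.

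Let $\mu\colon \Sym_R^2(\fm)\to\fm^2$ be the multiplication map. The link between its kernel and Koszul homology is classical; see Simis and Vasconcelos~\cite{sv}. We need an equivariant version.

\begin{lemma}
\label{lem:sym}
There is an isomorphism of $R$-modules
\[
\fm K_1/B_1\xra{\ \cong\ }\Sym^2_R(\fm)\,,\qquad rc\mapsto r\cdot\partial c\quad\text{for $r\in\fm$ and $c\in K_1$.}
\]
It identifies $\partial$ with $\mu$, and $H_1(R)$ with $\ker(\mu)$. Under this isomorphism, every lift of $g\in G$ acts as $\Sym^2(g)$.
\end{lemma}

\begin{proof}
Since $K_1$ is free, $\fm K_1\cong \fm\otimes_RK_1$. The kernel of the surjection $\fm\otimes_RK_1\to\fm\otimes_R\fm$ is $\fm Z_1$, which is contained in $B_1$. The kernel of $\fm\otimes_R\fm\to\Sym_R^2(\fm)$ is generated by the elements $x_i\otimes x_j-x_j\otimes x_i$, and these are the images of the generators $x_ie_j-x_je_i$ of $B_1$. This gives the isomorphism. It carries $\partial$ to $\mu$, and so $\ker(\mu)=Z_1/B_1$, because $Z_1\subseteq\fm K_1$. Finally, a lift $\varphi$ of $g$ sends $rc$ to $g(r)\varphi(c)$, whose image is $g(r)\cdot g(\partial c)$.
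\end{proof}

\begin{definition}
\label{de:kappa}
Let $s\colon V\to\fm$ and $e\colon V\to K_1$ be the $k$-linear maps sending the class of $x_j$ to $x_j$ and to $e_j$, respectively. The formula
\[
c_g\coloneqq gsg^{-1}-s
\]
defines a cocycle $c\colon G\to\Hom_k(V,\fm^2)$, which represents the class of the extension $0\to\fm^2\to\fm\to V\to0$. Lemma~\ref{lem:sym} yields an exact sequence of $kG$-modules
\[
0\longrightarrow\Hom_k(V,H_1(R))\longrightarrow\Hom_k(V,\Sym_R^2(\fm))\longrightarrow\Hom_k(V,\fm^2)\longrightarrow0\,.
\]
Let $\kappa\in H^2(G,\Hom_k(V,H_1(R)))$ be the image of $[c]$ under its connecting map. This is the class defined by the four term sequence in Theorem~\ref{thm:main}\eqref{item:formula}.
\end{definition}

\begin{theorem}
\label{thm:formula}
The homomorphism $\Hom_k(V,H_1(R))\to A(R)$ is $G$-equivariant, and the induced map in cohomology sends $\kappa$ to $\omega_G(R)$.
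\end{theorem}

\begin{proof}
Set $\Gamma\coloneqq\Gamma(\Hom_k(V,\Sym_R^2(\fm)),c)$; by Remark~\ref{rem:gamma} this is an extension with class $\kappa$. It suffices to construct a homomorphism $\Gamma\to L_G(R)$ over $G$ that restricts to the given map on the kernels.

For a lift $\varphi$ of $g\in G$ consider the $k$-linear map
\[
\varphi e g^{-1}-e\colon V\longrightarrow K_1\,.
\]
Its composition with $\partial$ is $c_g$, which takes values in $\fm^2$. Since $\partial$ induces an isomorphism $K_1/\fm K_1\cong V$, the displayed map takes values in $\fm K_1$. By Lemma~\ref{lem:sym} it induces a map $\theta_\varphi\colon V\to\Sym_R^2(\fm)$ with $\mu\theta_\varphi=c_g$. If $\psi$ is a lift of $h\in G$, then
\[
\varphi\psi e h^{-1}g^{-1}-e=(\varphi e g^{-1}-e)+\varphi(\psi eh^{-1}-e)g^{-1}\,.
\]
By the last assertion of that lemma, this gives $\theta_{\varphi\psi}=\theta_\varphi+g\theta_\psi g^{-1}$. Thus
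\[
(g,\varphi)\mapsto(\theta_\varphi,g)
\]
is a homomorphism to $\Gamma$ from the group of pairs $(g,\varphi)$ with $\varphi$ a lift of $g$.

It is surjective. Indeed, given $(\theta,g)\in\Gamma$, choose a $k$-linear map $\theta'\colon V\to\fm K_1$ inducing $\theta$. Since $\partial(e+\theta')g=(s+c_g)g=gs$, there is a lift $\varphi$ of $g$ with $\varphi e=(e+\theta')g$, and then $\theta_\varphi=\theta$.

Two lifts of $g$ with the same image in $\Gamma$ agree on $K_1$ modulo $B_1$, so they induce the same map in homology, by Remark~\ref{rem:irs}\eqref{irs:boundary}. Hence $(\theta_\varphi,g)\mapsto(g,H(\varphi))$ is a well-defined homomorphism $\Gamma\to L_G(R)$. For $g=1$ it is the map in Remark~\ref{rem:irs}\eqref{irs:hom}.
\end{proof}

\begin{corollary}
\label{cor:finitetype}
The class $\kappa$ is of finite type. Moreover, there is an integer $d$, depending only on $R$, such that the action of $G$ lifts to Koszul homology whenever $G$ acts trivially on $R/\fm^{d+2}$.
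\end{corollary}

\begin{proof}
Set $M\coloneqq\Sym_R^2(\fm)$. Since $H_1(R)$ has finite length, Krull's intersection theorem provides an integer $d$ with $H_1(R)\cap\fm^dM=0$. Then $\Hom_k(V,H_1(R))$ embeds in the finite dimensional $kG$-module $\Hom_k(V,M/\fm^dM)$. By construction $\kappa$ maps to zero in $H^2(G,\Hom_k(V,M))$, and hence also in $H^2(G,\Hom_k(V,M/\fm^dM))$.

By the choice of $d$, the map $\mu$ restricts to an equivariant isomorphism $\fm^dM\cong\fm^{d+2}$. When $G$ acts trivially on $R/\fm^{d+2}$, each $c_g$ takes values in $\fm^{d+2}$. Thus $c$ lifts to a cocycle with values in $\Hom_k(V,M)$, so $\kappa=0$, and Theorem~\ref{thm:formula} applies.
\end{proof}

\section{Realizing extensions}
\label{sec:realizing}
The goal of this section is to produce rings for which $L_G(R)$ is a prescribed group $\Gamma(E,y)$. The idea is to let $\Gamma(E,y)$ act on a regular local ring so that $N$ translates one variable by defining relations of $R$. Then $N$ acts trivially on $R$, but we can arrange that it acts faithfully on the Koszul homology.

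\begin{lemma}
\label{lem:regular}
Let $E$ be a $kG$-module of finite rank $r$. There is a power series ring $(P,\fp)$ over $k$ with an action of $G$, and a $kG$-linear embedding $E\subseteq\fp^2$ under which a basis of $E$ is a $P$-regular sequence. If $k$ has characteristic $p>0$ and $E$ is defined over $\FF_p$, one can arrange that $\dim P=r$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_r$ be a basis of $E$. Let $P$ be the power series ring in variables $u_{ij}$ and $t_j$, for $1\le i,j\le r$. Let $G$ fix each $t_j$ and act on the span of $u_{1j},\dots,u_{rj}$ as it does on $E$. Then $a_i\mapsto\sum_ju_{ij}t_j$ is an equivariant map. Modulo the $r^2$ linear forms $u_{ii}-t_i$ and $u_{ij}$, with $i\ne j$, the image of $a_i$ is $t_i^2$. So these images are part of a system of parameters for $P$, and hence form a regular sequence.

If $G$ acts on the basis $a_1,\dots,a_r$ by matrices over $\FF_p$, let it act on the variables of $P\coloneqq\pos{u_1,\dots,u_r}$ by the same matrices, and send $a_i$ to $u_i^p$.
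\end{proof}

\begin{construction}
\label{con:ring}
Fix an exact sequence $0\to N\to E\to Y\to0$ of finite dimensional $kG$-modules and a cocycle $y\colon G\to Y$. Let $W\coloneqq kx\oplus Y$ be the $kG$-module containing $Y$ as a submodule, and with $gx=x+y_g$. Let $J$ be a $G$-stable homogeneous ideal of $\Sym_k(W)$, generated in degrees at least two, such that the following conditions hold.
\begin{enumerate}
\item\label{con:trivial} The ring $S\coloneqq\Sym_k(W)/J$ is artinian and $A(S)$ is trivial.
\item\label{con:linear} There are nonzero elements $l\in W$ and $q\in Y$ with $lx\in J$ and $lq\in J$.
\end{enumerate}
Choose $P=\pos{u_1,\dots,u_m}$ with $E\subseteq\fp^2$ as in Lemma~\ref{lem:regular}, and set $Q\coloneqq\pos[P]{x}$. The group $\Gamma(E,y)$ acts on $Q$: the element $(a,g)$ acts on $P$ as $g$, and sends $x$ to $x+a$. The ideal $NQ$ is stable, and the induced action on $Q/NQ$ factors through $G$. The inclusion of $E$ in $P$ gives a $G$-equivariant homomorphism $\Sym_k(W)\to Q/NQ$. Therefore $G$ acts on the local $k$-algebra
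\[
R\coloneqq (Q/NQ)/J(Q/NQ)\,.
\]
The kernel of $Q\to R$ lies in the square of the maximal ideal of $Q$, so $x,u_1,\dots,u_m$ minimally generate the maximal ideal of $R$, and $K^R=R\otimes_QK^Q$.
\end{construction}

\begin{proposition}
\label{pro:construction}
For the ring $R$ in Construction~\ref{con:ring} the following hold.
\begin{enumerate}
\item\label{pro:ring}
$R$ is Cohen--Macaulay, of dimension $\dim P-\rank_kE$ and codepth $1+\rank_kE$. It is Gorenstein if $S$ is.
\item\label{pro:group}
There is an isomorphism $\Gamma(E,y)\cong L_G(R)$ over $G$, which restricts to an isomorphism $N\cong A(R)$. The group $A(R)$ acts faithfully on $H_2(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof we index the basis elements of Koszul complexes, and the derivations from Remark~\ref{rem:contraction}, by the corresponding ring elements.

Choose a decomposition of vector spaces $E=Y\oplus N$, and a basis $\mathcal{E}$ of $E$ that is compatible with it and contains $q$. Let $T$ be the polynomial ring $\Sym_k(kx\oplus E)$ and $K^T$ its Koszul complex on $\{x\}\cup\mathcal{E}$. One has $S=T/(N,J)$ and $R=S\otimes_TQ$. The elements of $\{x\}\cup\mathcal{E}$ form a $Q$-regular sequence, so $Q$ is flat over $T$, by the local flatness criterion~\cite[Theorem~22.3]{matsumura}.

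Since $E\subseteq\fp^2$, there is a $k$-linear map
\[
w\colon E\longrightarrow\fp e_{u_1}+\dots+\fp e_{u_m}\subseteq K_1^Q\quad\text{with $\partial w(a)=a$.}
\]
The assignments $e_x\mapsto e_x$ and $e_a\mapsto w(a)$, for $a\in\mathcal{E}$, define a morphism of dg $T$-algebras $K^T\to K^Q$. Both sides are finite resolutions of $k$ by flat $T$-modules, so applying $S\otimes_T-$ yields a quasi-isomorphism of dg algebras
\[
\pi\colon K^S\otimes_k{\textstyle\bigwedge} N=S\otimes_TK^T\longrightarrow K^R\,.
\]
Here $N$ is in degree one and has zero differential. We use $\pi$ to identify
\begin{equation}
\label{eq:homology}
H(R)=H(S)\otimes_k{\textstyle\bigwedge} N\,,
\end{equation}
so that $n\in N$ is the class of the cycle $w(n)$.

\eqref{pro:ring} As $S$ is artinian, its top Koszul homology is in degree $\rank_kW$ and is isomorphic to its socle. By \eqref{eq:homology}, the top Koszul homology of $R$ has the same rank, and is in degree $\rank_kW+\rank_kN=1+\rank_kE$. This number is thus the codepth of $R$. The ideal $(x,E)R$ is nilpotent, so
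\[
\dim R=\dim P/EP=\dim P-\rank_kE=\edim R-(1+\rank_kE)=\depth R\,.
\]
Hence $R$ is Cohen--Macaulay. Its type is the rank of its top Koszul homology, which is one when $S$ is Gorenstein.

\eqref{pro:group} We first compute $A(R)$. There are equalities
\[
\iota_x\pi=\pi\iota_x\qquad\text{and}\qquad
\iota_{u_j}\pi=\sum_{a\in\mathcal{E}}\iota_{u_j}(w(a))\,\pi\iota_a\,,
\]
because in each case both sides are $S$-linear derivations along $\pi$ that agree on the exterior generators. The coefficients $\iota_{u_j}(w(a))$ lie in the maximal ideal of $R$, and each $\pi\iota_a$ sends cycles to cycles. So $\iota_{u_j}$ acts as zero on $H(R)$. By Remark~\ref{rem:contraction}, the group $A(R)$ is therefore generated by the maps $\id+z\iota_x$ with
\[
z\in H_1(R)=H_1(S)\oplus N\,.
\]
If $z$ is in $H_1(S)$, then $z\iota_x$ vanishes on $H(S)$, since $A(S)$ is trivial. As $\iota_x$ is a derivation vanishing on $N$, the map $z\iota_x$ then vanishes on all of $H(R)$. We conclude that the homomorphism
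\begin{equation}
\label{eq:kernel}
N\longrightarrow A(R)\,,\qquad n\mapsto\id+n\iota_x\,,
\end{equation}
is surjective.

By condition \eqref{con:linear} in Construction~\ref{con:ring}, the element $le_xe_q$ is a cycle in $K_2^S$, and $\iota_x(le_xe_q)=le_q$. Let $\fn$ be the homogeneous maximal ideal of $\Sym_k(W)$. Under the isomorphism $H_1(S)\cong J/\fn J$, the class $[le_q]$ corresponds to $lq$. This is a nonzero quadric, so it is not in $\fn J$. Thus \eqref{eq:homology} gives
\[
n\iota_x[le_xe_q]=n\cdot[le_q]\ne0\qquad\text{for $n\ne0$.}
\]
Hence \eqref{eq:kernel} is bijective, and $A(R)$ acts faithfully on $H_2(R)$.

It remains to extend \eqref{eq:kernel} to a homomorphism $\Gamma(E,y)\to L_G(R)$ over $G$; such an extension is necessarily bijective. An element $(a,g)$ of $\Gamma(E,y)$ acts on $Q$ and induces the automorphism $g$ of $R$. Any lift of $(a,g)$ to $K^Q$ therefore induces a lift $\varphi$ of $g$ to $K^R$. Since $H_1(Q)=0$, two lifts of $(a,g)$ agree on $K_1^Q$ modulo boundaries. So $H(\varphi)$ depends only on $(a,g)$, by Remark~\ref{rem:irs}\eqref{irs:boundary}. A composition of lifts is a lift of the composition, and hence $(a,g)\mapsto(g,H(\varphi))$ is a homomorphism. For $n\in N$, one lift of $(n,1)$ sends $e_x$ to $e_x+w(n)$ and fixes the $e_{u_j}$. It induces $\id+n\iota_x$ on $H(R)$, as desired.
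\end{proof}

\begin{remark}
\label{rem:square}
When $Y\ne0$, the ideal $J=(W)^2$ satisfies the conditions in Construction~\ref{con:ring}. Condition \eqref{con:linear} is clear. As to \eqref{con:trivial}, cycles of positive degree in $K^S$ have coefficients in the maximal ideal of $S$, whose square is zero. Thus $H_1(S)\cdot H_{\geq1}(S)=0$, and Remark~\ref{rem:irs}\eqref{irs:trivial} applies.
\end{remark}

\begin{theorem}
\label{thm:realize}
Let $N$ be a finite dimensional $kG$-module and $\omega\in H^2(G,N)$ a class of finite type. There is a Cohen--Macaulay local $k$-algebra $R$ with an action of $G$, and an isomorphism of $G$-modules $A(R)\cong N$ carrying $\omega_G(R)$ to $\omega$.
\end{theorem}

\begin{proof}
By Remark~\ref{rem:gamma}, the class $\omega$ is that of an extension $\Gamma(E,y)$ with $E$ finite dimensional. Adding a trivial summand to $E$, we can assume that $Y=E/N$ is nonzero. Now apply Proposition~\ref{pro:construction} with the ideal from Remark~\ref{rem:square}.
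\end{proof}

\begin{corollary}
\label{cor:groups}
For a group $G$ and a field $k$ the following are equivalent.
\begin{enumerate}
\item Every action of $G$ on a local $k$-algebra lifts to Koszul homology.
\item For each finite dimensional $kG$-module $N$, the only class of finite type in $H^2(G,N)$ is zero.
\end{enumerate}
When $G$ is finite, these conditions hold if and only if $|G|$ is invertible in $k$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:realize} shows that (1) implies (2). The converse follows from Theorem~\ref{thm:formula} and Corollary~\ref{cor:finitetype}.

Suppose $G$ is finite. If $|G|$ is invertible in $k$, then $H^2(G,N)=0$ for each $kG$-module $N$. Otherwise $G$ has a subgroup $C$ whose order is the characteristic of $k$. For the module $N$ coinduced from the trivial $kC$-module $k$, Shapiro's lemma gives $H^2(G,N)\cong H^2(C,k)\ne0$. All these classes are of finite type, by Remark~\ref{rem:gamma}.
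\end{proof}

\begin{example}
Let $k=\FF_p$ and apply Theorem~\ref{thm:realize} to the extension $\ZZ/p^2$ of $\ZZ/p$ by $k$, using the second ring $P$ in the proof of Lemma~\ref{lem:regular}. One gets a finite local ring with an automorphism of order $p$, each of whose lifts acts on Koszul homology with order $p^2$.
\end{example}

\section{Rings of small codepth}
\label{sec:codepth}
In this section we prove Theorem~\ref{thm:noaction}. The result below provides artinian examples in characteristic zero.

\begin{lemma}
\label{lem:truncation}
Let $G$ act on a local $k$-algebra $(R,\fm)$, and set $R'\coloneqq R/\fm^d$. For $d\gg0$ the natural map $H(R)\to H(R')$ is injective, its image is stable under $L_G(R')$, and restriction defines a homomorphism $L_G(R')\to L_G(R)$ over $G$.
\end{lemma}

\begin{proof}
Set $K\coloneqq K^R$. By the Artin--Rees lemma, for all large $d\geq2$ one has
\[
Z\cap\fm^dK\subseteq\fm Z\subseteq B\,.
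\]
Since $K^{R'}=K/\fm^dK$, this gives the injectivity.

Each element of $L_G(R')$ is the product of an element of $A(R')$ and one induced by a lift to $K$. So it suffices to show that each generator $\id+[z]\iota_j$ of $A(R')$ restricts to an element of $A(R)$. As $\fm^d=\partial(\fm^{d-1}K_1)$, the cycle $z$ is the image of $z_0+z_1$ for some $z_0\in Z_1$ and $z_1\in\fm^{d-1}K_1$. For any cycle $c$ in $K$ one has $\iota_j(c)\in\fm K$, by Remark~\ref{rem:contraction}, and hence $z_1\iota_j(c)\in\fm^dK$. Therefore $\id+[z]\iota_j$ restricts to $\id+[z_0]\iota_j$ on $H(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noaction}]
Let $G$ be the free abelian group on $\alpha$ and $\beta$. Suppose given a $kG$-module $W=kx\oplus Y$, with $Y$ a submodule, such that $\beta$ acts trivially on $W$ and $\alpha x-x$ is in $Y$. Suppose also that $\lambda\colon Y\to k$ is an $\alpha$-invariant linear form with
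\[
\lambda(\alpha x-x)=1\,.
\]
Set $y_g\coloneqq gx-x$ and $E\coloneqq Y\oplus kn$. Let $G$ fix $n$, let $\alpha$ act on the summand $Y$ in the given way, and set $\beta a\coloneqq a+\lambda(a)n$ for $a\in Y$. These operators commute because $\lambda$ is $\alpha$-invariant. Thus $E$ is an extension of $Y$ by the trivial module $N\coloneqq kn$. In $\Gamma(E,y)$ one has
\[
(0,\beta)(y_\alpha,\alpha)=(y_\alpha+n,\alpha\beta)\qquad\text{and}\qquad
(y_\alpha,\alpha)(0,\beta)=(y_\alpha,\alpha\beta)\,.
\]
Since $N$ is central, the commutator of any preimage of $\beta$ with any preimage of $\alpha$ is $n$. By Proposition~\ref{pro:construction}\eqref{pro:group}, for each ideal $J$ as in Construction~\ref{con:ring} we obtain a ring $R$ for which no lifts of $\alpha$ and $\beta$ commute on $H_2(R)$. It is Cohen--Macaulay, of codepth $2+\rank_kY$. It remains to specify $W$, $\lambda$, and $J$.

\eqref{item:cm} Take $Y=kq$ with $\alpha q=q$ and $\alpha x=x+q$. Set $\lambda(q)=1$ and $J=(W)^2$; see Remark~\ref{rem:square}. The codepth of $R$ is $3$.

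\eqref{item:gor} Take $Y=kq\oplus kr$, with $\lambda(q)=1$ and $\lambda(r)=0$. We define the action of $\alpha$ together with a symmetric bilinear form $b$ on $W$; the values of $b$ on pairs of basis vectors that are not listed are zero. If the characteristic of $k$ is not $2$, set
\[
\alpha x=x+q-\tfrac12r\,,\quad\alpha q=q-r\,,\quad\alpha r=r\,,\qquad b(x,r)=b(q,q)=1\,.
\]
If the characteristic is $2$, set
\[
\alpha x=x+q\,,\quad\alpha q=q\,,\quad\alpha r=r\,,\qquad b(x,q)=b(r,r)=1\,.
\]
In both cases $b$ is nondegenerate, $b$ and $\lambda$ are $\alpha$-invariant, and $\lambda(\alpha x-x)=1$. Let $J$ be the ideal generated by $\Sym_k^3(W)$ and the kernel of $b\colon\Sym_k^2(W)\to k$. It is $G$-stable, and $S=k\oplus W\oplus k$ is an artinian Gorenstein ring of codepth $3$. So $A(S)$ is trivial, by Remark~\ref{rem:irs}\eqref{irs:trivial}. As $W$ has rank three, some nonzero $l\in W$ is orthogonal to both $x$ and $q$, and then $lx$ and $lq$ are in $J$. Thus the conditions in Construction~\ref{con:ring} hold, and $R$ is Gorenstein of codepth $4$.

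\eqref{item:artin} Apply Lemma~\ref{lem:truncation} to the ring in \eqref{item:cm}. Lifts of $\alpha$ and $\beta$ that commute on $H_2(R/\fm^d)$ would restrict to maps, induced by lifts, that commute on $H_2(R)$.

Finally, in \eqref{item:cm} and \eqref{item:gor} the module $E$ is defined over the prime field. In positive characteristic one can therefore choose $P$ with $\dim P=\rank_kE$, by Lemma~\ref{lem:regular}, and then $R$ is artinian.
\end{proof}

By Remark~\ref{rem:irs}\eqref{irs:trivial}, the codepths in Theorem~\ref{thm:noaction} cannot be lowered. We end by writing out two rings of codepth $3$.

\begin{example}
\label{ex:explicit}
When $k$ has characteristic $p>0$, take $P=\pos{u,v}$ with $q=u^p$ and $n=v^p$. The proof above yields the ring
\[
R=\frac{k[x,u,v]}{(x^2,\ xu^p,\ u^{2p},\ v^p)}\,.
\]
Over an arbitrary field one can take $P=\pos{t,u,v}$ with $q=uv+t^2$ and $n=v^2$, and obtain the one dimensional ring
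\[
R=\frac{\pos{x,t,u,v}}{(x^2,\ x(uv+t^2),\ (uv+t^2)^2,\ v^2)}\,.
\]
In either case $\alpha$ sends $x$ to $x+q$, and $\beta$ sends $u$ to $u+v$; the remaining variables are fixed. These automorphisms commute on $R$, because $\beta(q)-q=n$ is zero there. The commutator of any of their lifts moves the class of the cycle $xe_xw(q)$ by $\pm[w(n)]\cdot[xw(q)]$, which is nonzero in $H_2(R)$.
\end{example}

\begin{thebibliography}{IRS21}

\bibitem[Bro82]{brown}
K.~S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics, vol.~87, Springer-Verlag, New York, 1982.

\bibitem[BH98]{bh}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, Cambridge, 1998.

\bibitem[Die21]{diethorn}
R.~N. Diethorn, \emph{A survey on the Koszul homology algebra}, 2021, arXiv:2103.07767.

\bibitem[IRS21]{irs}
S.~B. Iyengar, H.~R\"uping, and M.~Stephan, \emph{Automorphisms of the Koszul homology of a local ring}, 2021, arXiv:2104.00726.

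\bibitem[IW18]{iw}
S.~B. Iyengar and M.~E. Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. \textbf{221} (2018), 143--158.

\bibitem[Mat86]{matsumura}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Studies in Advanced Mathematics, vol.~8, Cambridge University Press, Cambridge, 1986.

\bibitem[RS22]{rs}
H.~R\"uping and M.~Stephan, \emph{Multiplicativity and nonrealizable equivariant chain complexes}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem[SV81]{sv}
A.~Simis and W.~V. Vasconcelos, \emph{The syzygies of the conormal module}, Amer. J. Math. \textbf{103} (1981), 203--224.

\end{thebibliography}
\end{document}
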